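\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathtools, enumitem}
\usepackage[mathscr]{euscript}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{itemsep=0.25em}
\usepackage[skip=2.5pt, indent=10pt]{parskip}

\newcommand\cB{\mathscr{B}}
\newcommand\cC{\mathscr{C}}
\newcommand\cD{\mathscr{D}}
\newcommand\cH{\mathscr{H}}
\newcommand\cL{\mathscr{L}}
\newcommand\cN{\mathscr{N}}
\newcommand\cO{\mathscr{O}}
\newcommand\cX{\mathscr{X}}
\newcommand\cY{\mathscr{Y}}
\def\bC{\mathbf{C}}
\def\bD{\mathbf{D}}
\def\bG{\mathbf{G}}
\def\bO{\mathbf{O}}
\def\bZ{\mathbf{Z}}
\newcommand\frb{\mathfrak{b}}
\newcommand\frg{\mathfrak{g}}
\newcommand\frn{\mathfrak{n}}
\newcommand\frp{\mathfrak{p}}
\def\sfB{\mathsf{B}}
\def\sfG{\mathsf{G}}
\def\sfP{\mathsf{P}}
\def\sfS{\mathsf{S}}
\def\sfT{\mathsf{T}}
\def\sfU{\mathsf{U}}
\def\sfY{\mathsf{Y}}
\def\sfZ{\mathsf{Z}}
\newcommand{\beq}{\begin{equation}}
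\newcommand{\eeq}{\end{equation}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\pr}{\mathrm{pr}}

\title{The tilting amplitude of central sheaves}
\author{Claude}
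\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Whittaker averaging makes the central sheaf of a tilting representation into a tilting sheaf. We determine what happens when the big tilting sheaf is replaced by any indecomposable tilting sheaf on the affine flag variety. In good characteristic, the minimal tilting complex of the convolution extends exactly as far as the weights of the $\mathrm{SL}(2)$ attached to the two-sided cell. For degenerate Whittaker averaging we prove this with universal monodromy, over the integers with the bad primes inverted. The formula can fail in bad characteristic.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $G$ be a complex adjoint group with dual group $\sfG$, and let $\sfZ$ be Gaitsgory's central functor \cite{Ga01}. Convolution with the big tilting sheaf $\Xi$ plays the role of Whittaker averaging. Taylor \cite{Ta26} proved, with integer coefficients and universal monodromy, that $\Xi * \sfZ(V) * \nabla_x$ has a costandard filtration whenever $V$ does, and dually for standard filtrations. For tilting $V$ and most coefficient fields, the tilting property of $\Xi * \sfZ(V)$ goes back to \cite{AB09, BRR20}.

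We ask what survives when $\Xi$ is replaced by another tilting sheaf. The failure of a perverse sheaf $X$ to have a costandard filtration is measured by
\[\tp X \coloneqq \max\{i : \Ext^i(\Delta_y, X) \neq 0 \text{ for some } y\}.\]
For a nilpotent orbit $O$ of $\sfG$, let $h_O$ be the dominant cocharacter given by its weighted Dynkin diagram, and put
\[\|V\|_O \coloneqq \max\{\langle \mu, h_O \rangle : \mu \text{ is a weight of } V\}.\]
Let $O_w$ be the orbit that Lusztig \cite{Lu89} attaches to the two-sided cell of an element $w$ of the extended affine Weyl group. Thus $O_1$ is regular and $O_{w_0} = 0$. Let $T_w$ be the indecomposable tilting sheaf on the affine flag variety. Our main result (Theorem \ref{Main}) is that
\begin{enumerate}
\item\label{R1} over a field of good characteristic, for every $w$ and every nonzero $V$ with a costandard filtration,
\[\tp(T_w * \sfZ(V)) = \|V\|_{O_w}.\]
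If $V$ is tilting, then the minimal tilting complex of $T_w * \sfZ(V)$ begins in degree $-\|V\|_{O_w}$ and ends in degree $\|V\|_{O_w}$.
\end{enumerate}
The tilting property is the case $w = w_0$. For the big tilting sheaves $\Xi_P$ of Levi subgroups we can work in Taylor's setting. We prove (Theorem \ref{Universal}) that
\begin{enumerate}\setcounter{enumi}{1}
\item\label{R2} with universal monodromy, over the integers with the bad primes inverted, $\tp(\Xi_P * \sfZ(V) * \nabla_x) \leq \|V\|_{O_P}$, where $O_P$ is the Richardson orbit. Equality holds for $x = 1$.
\end{enumerate}
For $P = G$ this is Taylor's theorem with the bad primes inverted. In type $A$ there is nothing to invert. Finally we show that
\begin{enumerate}\setcounter{enumi}{2}
\item\label{R3} in every characteristic, $T_w * \sfZ(V)$ is tilting for all tilting $V$ if and only if $w$ lies in the lowest two-sided cell,
\item\label{R4} statement \eqref{R1} is false for $G$ of type $C_n$ ($n \geq 2$) in characteristic $2$, and of type $G_2$ in characteristic $3$.
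\end{enumerate}
We do not know whether \eqref{R1} fails at every bad prime. At nontrivial monodromy we treat only the sheaves $\Xi_P$.

Bezrukavnikov and Morton-Ferguson \cite{BMF24} extended the tilting property in another direction. In characteristic zero they replace $\sfZ(V)$ by any convolution exact sheaf, but keep the full Whittaker averaging. In characteristic zero \eqref{R1} is suggested by Koszul duality and by the description in \cite{Be04} of the monodromy of central sheaves on a cell. We have not found it in the literature even in that case.

The proof uses the integral form of Bezrukavnikov's equivalence due to Dhillon and Taylor \cite{DT25a, DT25b}, which depends on \cite{Ta26}. It attaches to each tilting sheaf a support in the nilpotent cone. Invariant theory bounds $\tp$ in terms of this support, up to an additive constant. We remove the constant by applying an observation of Mazorchuk and Ovsienko \cite{MO04} to tensor powers of $V$. A second use of this argument shows that the terms of a minimal tilting complex have no larger support than the complex itself. This is an analogue for the Steinberg variety of a theorem of Achar and Hardesty \cite{AH24} on the nilpotent cone. It lets us compare supports with characteristic zero, where we identify them using Bezrukavnikov's results on quantum groups \cite{Be06}. Change of scalars was used for a similar purpose in \cite{AHR19}.

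\section{Tilting complexes}
This section is formal. We show that an asymptotic bound on the self-extensions of a tilting sheaf implies an exact bound on $\tp$.

\subsection*{Notation}
Let $\Lambda$ be the coweight lattice, $W$ the Weyl group, and $W^{\aff} = W \ltimes \Lambda$. Put $R = \bZ[\Lambda]$ and $\sfT = \Spec R$. Let $\cH$ be the universal monodromic affine Hecke category of \cite{Ta26}, linear over $R$ by right monodromy. For compact $X$ the complexes $\RHom(\Delta_y, X)$ are perfect over $R$. Hence $\tp X$ is the maximum of $\tp$ over the specializations of $X$ at closed points of $\sfT$.

For a field $k$ and $s \in \sfT(k)$, let $\cC_s$ be the category of compact objects in the specialization of $\cH$ at $s$. It is the bounded derived category of a highest weight category. The category $\cC \coloneqq \cC_1$ consists of the Iwahori constructible complexes on the affine flag variety $\Fl$.

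We abbreviate $X * \sfZ(V)$ to $V \otimes X$. Write $H^0(\mu)$ and $T(\mu)$ for the costandard and tilting representations of highest weight $\mu$. We use the following standard facts.
\begin{enumerate}
\item[-] Convolution on either side with $\nabla_x$, or with a tilting sheaf, does not increase $\tp$. If $T$ is tilting then $T * \nabla_x$ is perverse.
\item[-] The functor $V \otimes -$ is t-exact and is biadjoint to $V^* \otimes -$. Short exact sequences in $V$ give triangles.
\item[-] There is a duality $\bD$ on $\cC_s$ that exchanges $\Delta_x$ and $\nabla_x$, and so fixes tilting sheaves. We have $\bD(V \otimes X) \simeq V^\dagger \otimes \bD X$, where $\dagger$ is a duality on $\Rep(\sfG)$ fixing the simple modules, and hence the tilting modules.
\end{enumerate}
For $s = 1$ the functor $\bD$ is Verdier duality. In general we compose Verdier duality with pullback along complex conjugation. Both operations invert $s$ and preserve all orbits. Both commute with convolution, and with nearby cycles along the positive real axis.

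Extending $k$ does not change $\tp$, so we take $k$ algebraically closed. In the proofs we also replace each factor $\PGL(n)$ of $G$ by $\GL(n)$. This is harmless. Each component of the new flag variety maps isomorphically to a component of the old one, and the same holds for the categories $\cC_s$. These identifications match central sheaves under restriction of representations, and every representation of the old dual group extends to the new one.

\subsection*{Minimal complexes}
The category $\cC_s$ is the bounded homotopy category of tilting sheaves. Every object $X$ is represented by a unique \emph{minimal} complex $X^\bullet$, whose differentials lie in the radical; see \cite{Gr22}. Its last nonzero term, the \emph{top term}, lies in degree $\tp X$. This is also the largest $i$ such that $\Ext^i(T, X) \neq 0$ for some tilting $T$.

The idea of the next lemma comes from \cite{MO04}.

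\begin{lemma}\label{Pairing}
Suppose that $\tp X \leq 0$ and $\tp Y \leq 0$.
\begin{enumerate}[label=(\alph*)]
\item\label{Pairing1} The map $\Hom(X^0, Y) \rightarrow \Hom(\bD X, Y)$ is surjective.
\item\label{Pairing2} If $X^0$ and $Y^0$ have a common nonzero summand, then $\Hom(\bD X, Y) \neq 0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The minimal complex of $\bD X$ lies in degrees $\geq 0$ and begins with $\bD X^0 \simeq X^0$. Hence chain maps $\bD X \rightarrow Y$ are the same as maps $X^0 \rightarrow Y^0$. The null-homotopic ones lie in the radical. Both claims follow.
\end{proof}

\subsection*{Tensor powers}
For a union $S$ of nilpotent orbits, put $\|V\|_S \coloneqq \max_{O \subset S} \|V\|_O$. Since $h_O$ is conjugate to $-h_O$, we have $\|V^*\|_S = \|V\|_S$. Clearly $\|V \otimes V'\|_S \leq \|V\|_S + \|V'\|_S$.

\begin{proposition}\label{Power}
Let $T \in \cC_s$ be tilting. Suppose that there is a constant $C$ such that, for all dominant $\mu$,
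\[\Ext^j(T, H^0(\mu) \otimes T) = 0 \quad \text{for} \quad j > \|H^0(\mu)\|_S + C.\]
Then $\tp(V \otimes T) \leq \|V\|_S$ for every $V$ with a costandard filtration.
\end{proposition}
\begin{proof}
First let $V$ be tilting. Put $V_0 = V$ and $V_{m+1} = V_m^* \otimes V_m$. These are tilting, so $V_m \otimes T$ is self dual. Let $a_m = \tp(V_m \otimes T)$. By Lemma \ref{Pairing}\ref{Pairing2},
\[\Ext^{2a_m}(T, V_{m+1} \otimes T) \simeq \Ext^{2a_m}(V_m \otimes T, V_m \otimes T) \neq 0.\]
This gives $a_{m+1} \geq 2a_m$. With the hypothesis it also gives
\[2^{m+1} a_0 \leq 2a_m \leq \|V_{m+1}\|_S + C \leq 2^{m+1}\|V\|_S + C.\]
Letting $m$ grow, we get $a_0 \leq \|V\|_S$.

A general $V$ has a finite left resolution by tilting modules whose weights lie in the convex hull of those of $V$. The bound for $V$ follows.
\end{proof}

\section{Covariants}
We now collect the invariant theory needed to check the hypothesis of Proposition \ref{Power}. Until Section \ref{SectionBad}, the characteristic of $k$ is zero or good, unless we say otherwise.

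\subsection*{Nilpotent orbits}
The group $\sfG$ is now a product of general linear groups and simply connected simple groups not of type $A$. Take the sum $\rho$ of the natural representations of the classical factors and the adjoint representations of the exceptional ones. Its trace form on $\frg = \operatorname{Lie} \sfG$ is perfect once the bad primes are inverted, and we use it to identify $\frg$ with $\frg^*$. Following \cite{BR85}, define an equivariant map $\log: \sfG \rightarrow \frg$ by
\[\tr(\rho(\log g)\rho(y)) = \tr((\rho(g) - 1)\rho(y)) \quad \text{for all } y \in \frg.\]
It is \'etale at $1$. It sends each parabolic subgroup, and its unipotent radical, into the corresponding Lie algebra.

Let $\cN \subset \frg$ be the nilpotent cone. The following facts are in \cite{Ja04, Pr03, Sp82}.
\begin{enumerate}
\item[-] The orbits, their closure order and the cocharacters $h = h_O$ are the same as over $\bC$. Orbits have even dimension. There is a point $\xi \in O$ of $h$-weight $2$, and $\overline{O} = \sfG \cdot \frg_{\geq 2}$, where the subscript refers to $h$-weights.
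\item[-] The stabilizer $\sfG_\xi$ is smooth and lies in the parabolic subgroup with Lie algebra $\frg_{\geq 0}$. The centralizer $C_\xi$ of $h$ in $\sfG_\xi$ is a reductive Levi factor.
\item[-] The cocharacter $h$ lands in the derived group of the centralizer of a maximal torus of $C_\xi$.
\end{enumerate}
Over $\bC$, the number $\|V\|_O$ is the largest $n$ such that $\xi^n$ is nonzero on $V$. Hence $\|V\|_{\overline{O}} = \|V\|_O$, in every good characteristic. Fix a positive definite invariant rational form on cocharacters. It follows that $|h_{O'}| < |h_O|$ for every orbit $O'$ in the boundary of $O$.

From now on a \emph{closed set} is a closed union of nilpotent orbits.

\subsection*{Finite generation}
Let $\sfY$ be either $\frg$ or $\sfG$, with the adjoint action. Grade $Q \coloneqq k[\frg \times \sfY]$ by placing linear functions on the first factor in degree $2$, and $k[\sfY]$ in degree $0$. This algebra has a costandard filtration \cite[II.4.20--22]{Ja03}. Let $A \coloneqq \bigoplus_\mu H^0(\mu)$ be the coordinate ring of the base affine space, and put
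\[\Gamma \coloneqq (A \otimes Q)^\sfG.\]
This is a finitely generated algebra. An element of degree $(\mu, j)$ is an equivariant map $f: \frg \times \sfY \rightarrow H^0(\mu)$ with $f(t^2\xi, y) = t^j f(\xi, y)$.

For a closed set $S$, let $\Sigma_S$ be the set of pairs $(\xi, y)$ such that $\xi \in S$ and $y$ centralizes $\xi$. If $\sfY = \frg$, we also require that $y$ be nilpotent.

Take $(\xi, y) \in \Sigma_S$, with $\xi \in O$ chosen as above and $h = h_O$. Then $y_0 \coloneqq \lim_{t \to 0} h(t) \cdot y$ exists, and $h(t) f(\xi, y) = t^j f(\xi, h(t) \cdot y)$. Therefore
\beq\label{Weights} f(\xi, y) = f(\xi, y_0) + (\text{terms of $h$-weight} > j), \quad \text{with $f(\xi, y_0)$ of weight $j$.}\eeq
In particular $f(\xi, y) \neq 0$ forces $j \leq \langle \mu, h \rangle$.

Call a graded $\Gamma$-module \emph{controlled by $S$} if it is finitely generated, and every element of $\Gamma$ vanishing on $\Sigma_S$ acts on it nilpotently. This property is stable under subquotients, extensions and shifts of the grading.

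\begin{lemma}\label{Controlled}
Let $S$ be a closed set.
\begin{enumerate}[label=(\alph*)]
\item\label{Controlled1} Let $E$ be a finitely generated graded equivariant $Q$-module supported on $\Sigma_S$. Then each $H^i(\sfG, A \otimes E)$ is controlled by $S$, and vanishes for large $i$.
\item\label{Controlled2} If $M$ is controlled by $S$, then there is a constant $C$ such that $M_{\mu, j} = 0$ for $j > \|H^0(\mu)\|_S + C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Touz\'e and van der Kallen \cite{TvdK10} proved that $H^*(\sfG, N)$ is finitely generated over $H^*(\sfG, B)$, whenever $B$ is a finitely generated commutative $\sfG$-algebra and $N$ is a finitely generated equivariant $B$-module. Take $B = A \otimes Q$. It has a costandard filtration, so its cohomology is $\Gamma$, in degree zero. If $f$ vanishes on $\Sigma_S$, then a power of $f$ kills $A \otimes E$. This proves \ref{Controlled1}.

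For \ref{Controlled2}, choose generators $f_i$ of $\Gamma$, of degrees $(\mu_i, j_i)$. Choose $m$ such that, whenever a product of distinct $f_i$ vanishes on $\Sigma_S$, its $m$-th power kills $M$. Consider a monomial that does not kill $M$. The generators that occur in it with exponent $\geq m$ are all nonzero at some common point of $\Sigma_S$. By \eqref{Weights} they satisfy $j_i \leq \langle \mu_i, h_O \rangle$ for one and the same $O \subset S$. The other factors of the monomial, and the generators of $M$, contribute a bounded amount to the degree.
\end{proof}

\subsection*{A distinguished covariant}
Let $O \neq 0$ be an orbit in a closed set $S$, with $|h_O|$ as large as possible. Write $h = h_O$. Let $\lambda$ be a dominant weight which, under the invariant form, is a positive multiple of $h$. Put $b \coloneqq \langle \lambda, h \rangle$. For $n \geq 1$, every weight $\mu$ of $T(\lambda)^{\otimes n}$ and every $O' \subset S$, the Cauchy--Schwarz inequality gives
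\beq\label{CS} \langle \mu, h_{O'} \rangle \leq nb, \quad \text{with equality only if } \mu = n\lambda \text{ and } O' = O.\eeq

The covariant in the next lemma is of the kind familiar from the Kempf--Hesselink theory of instability.

\begin{lemma}\label{Eta}
Take $\sfY = \frg$. For a suitable $\lambda$ as above, the following hold.
\begin{enumerate}[label=(\alph*)]
\item\label{Eta1} There is an element $\eta \in (H^0(\lambda) \otimes k[\frg])^\sfG \subset \Gamma$ of degree $(\lambda, b)$ that is nonzero on $O$.
\item\label{Eta2} If $M$ is controlled by $S$, then $\eta: M_{n\lambda, nb} \rightarrow M_{(n+1)\lambda, (n+1)b}$ is surjective for large $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
First we prove \ref{Eta1}. By \eqref{CS}, the part of $H^0(\lambda)$ of $h$-weight $b$ is a line $kv$. So $\sfG_\xi$ acts on it by a character. This character is trivial on a maximal torus of $C_\xi$, because $h$ is orthogonal to that torus. After multiplying $\lambda$ by the number of components of $\sfG_\xi$, the vector $v$ is fixed.

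The map $g\xi \mapsto gv$ on $O$ has degree $b$, and it extends to the normalization of $\overline{O}$. Consider a point of the normalization lying over the chosen point $\xi'$ of a boundary orbit $O'$. The connected group $\{(h_{O'}(t), t^{-2})\} \subset \sfG \times \bG_m$ fixes $\xi'$, so it fixes this point too. The value of our map there has $h_{O'}$-weight $b$, and hence vanishes by \eqref{CS}.

Thus a power of the map has coefficients in the conductor, and lies in $(A \otimes k[\overline{O}])^\sfG$. By geometric reductivity, a further power lifts to a homogeneous element of $(A \otimes k[\frg])^\sfG$. Replace $\lambda$ by the corresponding multiple. We may normalize so that $\eta(\xi) = v$.

Now we prove \ref{Eta2}. The algebra $\Gamma' = \bigoplus_n \Gamma_{n\lambda}$ is finitely generated, and so is its module $M' = \bigoplus_n M_{n\lambda}$. Call $j - nb$ the \emph{excess} of the degree $(n\lambda, j)$.

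We claim that an element $f \in \Gamma'$ of degree $(n\lambda, j)$ and excess $\geq 0$ agrees on $\Sigma_S$ with a scalar multiple of $\eta^n$. If the excess is positive, then $f$ vanishes on $\Sigma_S$ by \eqref{Weights} and \eqref{CS}. If $n = j = 0$, then $f$ is an invariant function of $y$, so it is constant on nilpotent elements. Suppose that $n > 0$ and $j = nb$. Then $f$ and $\eta$ vanish over $S - O$, and $f(\xi, y) = c(y_0)v^n$ for a $C_\xi$-invariant function $c$ on $\operatorname{Lie} C_\xi$. Since $y_0$ is nilpotent, $c(y_0) = c(0)$. This proves the claim.

So $\Gamma'$ is generated by $\eta$, by finitely many homogeneous elements acting nilpotently on $M'$, and by finitely many elements of negative excess. Hence $M'/\eta M'$ is finite dimensional in each excess. In excess zero this is \ref{Eta2}.
\end{proof}

\section{The Steinberg variety}
In this section we attach to each tilting sheaf a support in the nilpotent cone, and we bound $\tp$ in terms of it.

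\subsection*{The equivalence}
Let $\cB$ be the flag variety of $\sfG$ and $\widetilde{\sfG} \rightarrow \sfG$ the Grothendieck--Springer map. Put $\St = \widetilde{\sfG} \times_\sfG \widetilde{\sfG}$, over $\bZ$. Theorem 1.1 of \cite{DT25b} gives a monoidal equivalence
\[\Phi: \cH^{\mathrm{cpt}} \xrightarrow{\sim} D^b\Coh^\sfG(\St).\]
We use the following properties from \cite{DT25a, DT25b}.
\begin{enumerate}
\item[-] It is bilinear over $R$, for the two maps $\St \rightarrow \sfT$.
\item[-] It sends $\sfZ(V)$ to $V \otimes \cO_{\mathrm{diag}}$, and $\Xi$ to $\cO_{\St}$.
\item[-] For dominant $\lambda$ it sends $\nabla_\lambda$ to $\cO_{\mathrm{diag}}(\lambda)$. If $\lambda$ is strictly dominant, then $\cO(\lambda)$ is ample and $\lambda$ is the shortest element of $\lambda W$.
\end{enumerate}
The second map $\St \rightarrow \sfT$ is flat. Let $\St_1$ be its fiber at $1 \in \sfT(k)$.

\begin{lemma}\label{Fiber}
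For any field $k$, the functor $\Phi$ specializes to an equivalence $\cC \simeq D^b\Coh^\sfG(\St_1)$.
\end{lemma}
\begin{proof}
Base change gives a fully faithful functor, whose image is the thick subcategory generated by derived pullbacks from $\St$. Stratify by the relative position $z \in W$ of the two Borel subgroups. Let $\sfB_z$ be their intersection and $\sfU_z$ its unipotent radical. The reduced strata of $\St/\sfG$ and $\St_1/\sfG$ are the adjoint quotients $\sfB_z/\sfB_z$ and $\sfU_z/\sfB_z$.

Every vector bundle on $\sfU_z/\sfB_z$ is filtered by characters of $\sfB_z$. Indeed a section of highest weight is $\sfU_z$-invariant and belongs to a graded basis. So characters generate the derived category of the stratum. They extend to the closure of $\sfB_z/\sfB_z$, and $\sfB_z \rightarrow \sfT$ is smooth with fiber $\sfU_z$. Induction on the strata now shows that pullbacks generate.
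\end{proof}

\subsection*{Koszul duality}
The map $\log: \sfU \rightarrow \frn$ is an isomorphism, since it is \'etale at $1$ and equivariant for a contracting torus action. It identifies $\St_1$ with
\[\{(y, \sfB_1, \sfB_2) : y \in \frb_1 \cap \frn_2\}.\]
Indeed, these two closed subschemes of $\{y \in \frn_2\}$ agree on the formal neighborhood of $y = 0$. The locus where they differ is closed and $\sfG$-stable, and every orbit closure meets $y = 0$.

Thus $\St_1$ is the intersection of two subbundles of $\frg \times \cB^2$. The intersection of their orthogonals is
\[\cX \coloneqq \{(\xi, \sfB_1, \sfB_2) : \xi \in \frn_1 \cap \frb_2\}.\]
Both intersections have the expected dimension. Let $\bG_m$ scale $\xi$ with weight $2$, and put $\cD \coloneqq D^b\Coh^{\sfG \times \bG_m}(\cX)$. We normalize the grading shift so that a function of degree $j$ gives a map $X \rightarrow X\langle j \rangle$.

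The linear Koszul duality of Mirkovi\'c and Riche \cite{MR10, MR15, MR16} identifies $\cD$ with $D^b\Coh^{\sfG \times \bG_m}(\St_1)$. (We compose with Grothendieck duality to make it covariant.) The functors and adjunction maps are given by Koszul complexes that are natural in the two subbundles. So the equivalence is $\sfG$-equivariant, and it is defined over a discrete valuation ring compatibly with base change. Forgetting the grading gives a functor $\kappa: \cD \rightarrow \cC$ that commutes with $V \otimes -$ and satisfies
\beq\label{Degrade} \kappa(X\langle 1 \rangle) \simeq \kappa(X)[1], \qquad \Ext^j(\kappa X, \kappa Y) \simeq \bigoplus_{a + m = j} \Hom_\cD(X, Y\langle a \rangle[m]).\eeq

For $X \in \cD$, let $\supp X$ be the image in $\cN$ of its support. It depends only on $\kappa X$. Indeed, if $\kappa X \simeq \kappa Y$, then \eqref{Degrade} shows that $X$ is a summand of a finite sum of shifts of $Y$. We put $\tp X \coloneqq \tp \kappa X$, and call $X$ tilting if $\kappa X$ is.

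The first part of the next lemma is a case of the principle that rigid objects are gradable; compare \cite{KMV11}.

\begin{lemma}\label{Lift}
Every tilting sheaf in $\cC$ lifts to $\cD$. For $X \in \cD$, the filtration of $\kappa X$ by the stupid truncations of its minimal complex lifts to $\cD$.
\end{lemma}
\begin{proof}
View a tilting sheaf $T$ as a complex on $\St_1$. Let $a, \pr: \bG_m \times \St_1 \rightarrow \St_1$ be the action and the projection, and put $N = \RHom(\pr^* T, a^* T)$. By \cite{TvdK10}, each $H^i(N)$ is finitely generated over $k[t^{\pm 1}]$. The derived fiber of $N$ at $t = 1$ is $\RHom(T, T)$. Since $\Ext^1(T, T) = 0$, the operator $t - 1$ is surjective on $H^1(N)$, and hence injective. So $\id_T$ lifts to $H^0(N)$.

This makes $T$ a retract of $\pr_* a^* T$, which underlies a bounded complex of graded quasi-coherent sheaves. Hence $T$ is a retract of some $\kappa X$. A finite dimensional $\bZ$-graded algebra whose degree zero part is local is itself local \cite{GG82}. Therefore $\kappa$ preserves indecomposability, and $T$ lifts.

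For the second claim, suppose that $\tp X = 0$. Every map $T_w \rightarrow \kappa X$ factors through the top term. By \eqref{Degrade}, we can choose homogeneous maps that give a basis of the multiplicity space of each $T_w$ in the top term. Their sum is a map $X^0 \rightarrow X$ in $\cD$ that lifts the inclusion of the top term. Now apply induction to its cone.
\end{proof}

\subsection*{Cohomology operators}
We recall how to compute $\Ext$ on a complete intersection; see \cite{AvB00}. Let $\cY$ be a smooth quasi-projective $\sfG$-variety, and $\sigma$ a regular equivariant section of a vector bundle $\cL$. Represent two bounded coherent complexes on the zero locus by dg modules $F$ and $F'$ over the Koszul algebra of $\sigma$. We may take $F$ to be a finite complex of vector bundles on $\cY$.

Their derived sheaf Hom is then $\Sym(\cL[-2]) \otimes \mathscr{H}om_\cY(F, F')$, with a twisted differential. This is the Hom complex between two matrix factorizations, on the total space of $\cL^*$, of the function $\omega = \langle \sigma, - \rangle$. Its cohomology is a coherent sheaf on $\cL^*$. Differentiating the equation $D^2 = \omega$ shows that the derivatives of $\omega$ are locally null-homotopic. So this sheaf is supported on the critical locus of $\omega$.

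\begin{proposition}\label{Upper}
Let $T, T' \in \cD$ be tilting, with $\supp T$ contained in a closed set $S$.
\begin{enumerate}[label=(\alph*)]
\item\label{Upper1} The $\Gamma$-module $\bigoplus_{\mu, j} \Ext^j(\kappa T', H^0(\mu) \otimes \kappa T)$, for $\sfY = \frg$, is controlled by $S$.
\item\label{Upper2} If $V$ has a costandard filtration, then $\tp(V \otimes T) \leq \|V\|_S$.
\end{enumerate}
\end{proposition}
\begin{proof}
The scheme $\cX$ is cut out of $\{\xi \in \frn_1\}$ by the section $\xi \bmod \frb_2$ of $\cL = \frn_2^*$. The total space of $\cL^*$ is $\{\xi \in \frn_1, \, y \in \frn_2\}$. It is proper over $\frg \times \frg$, and $\omega = \langle \xi, y \rangle$. Differentiating along the action of $\sfG$ on $(\xi, \sfB_1)$ shows that $[\xi, y] = 0$ on the critical locus.

Hence $E = \Ext^*_\cX(T', T)$, computed without equivariance, is a finitely generated $Q$-module supported on $\Sigma_S$. Linear functions of $y$ have cohomological degree $2$ and internal degree $-2$. So the total degree of \eqref{Degrade} is compatible with the grading of $Q$.

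The algebra $Q$ acts at the level of complexes. We therefore have a $\Gamma$-linear spectral sequence from $H^*(\sfG, A \otimes E)$ to the module in \ref{Upper1}. Now Lemma \ref{Controlled}\ref{Controlled1} gives \ref{Upper1}. Lemma \ref{Controlled}\ref{Controlled2} and Proposition \ref{Power} give \ref{Upper2}.
\end{proof}

\section{Supports of minimal complexes}
Call a closed set $S$ \emph{admissible} if, for every $X \in \cD$ supported on $S$, all terms of the minimal complex of $X$ are supported on $S$. By Lemma \ref{Lift} and induction, it is enough to check this for top terms. We will prove that every closed set is admissible.

\subsection*{A Lefschetz property}
Let $S$ be admissible, and let $O$, $\lambda$, $b$ and $\eta$ be as in Lemma \ref{Eta}. Put $V = T(\lambda)$. Since $-w_0 h_O = h_O$, we have $V^* \simeq V$.

The kernel of $V \rightarrow H^0(\lambda)$ has a costandard filtration. So $\eta$ lifts to an equivariant map $\frg \rightarrow V$ of degree $b$, which we also call $\eta$. By \eqref{Weights} and \eqref{CS}, it vanishes on $S - O$. Multiplication by its tensor powers gives natural maps
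\[\eta^n: X \rightarrow V^{\otimes n} \otimes X\langle nb \rangle, \qquad X \in \cD.\]
By admissibility and Proposition \ref{Upper}, if $X$ is supported on $S$ then
\beq\label{Shift} \tp(V^{\otimes n} \otimes X) \leq \tp X + nb.\eeq

\begin{proposition}\label{Lefschetz}
Let $T \in \cD$ be tilting and supported on $S$. Then the cone of $\eta^n: T \rightarrow V^{\otimes n} \otimes T\langle nb \rangle$ has $\tp < 0$.
\end{proposition}
\begin{proof}
Let $Y$ be the cone for $n = 1$. The cone for general $n$ is an extension of the objects $V^{\otimes i} \otimes Y\langle ib \rangle$. By \eqref{Shift}, it suffices to show that $\tp Y < 0$. We know that $\tp Y \leq 0$. Suppose that $Y^0 \neq 0$. For the rest of the proof we work in $\cC$ and omit $\kappa$.

The term $Y^0$ is a summand of the degree zero term of $V \otimes T[b]$. So Lemma \ref{Pairing}\ref{Pairing2} gives
\[\Hom(T, V \otimes Y[b]) \simeq \Hom(\bD(V \otimes T[b]), Y) \neq 0.\]
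Hence $\tp(V \otimes Y) = b$.

Suppose that $\tp(V^{\otimes n} \otimes Y) = nb$. Applying Lemma \ref{Pairing}\ref{Pairing2} to two copies of $V^{\otimes n} \otimes Y[nb]$ gives
\[\Hom(\bD Y, V^{\otimes 2n} \otimes Y[2nb]) \neq 0.\]
By Lemma \ref{Pairing}\ref{Pairing1} and \eqref{Shift}, we may replace $\bD Y$ here by $Y^0$. In particular $\tp(V^{\otimes 2n} \otimes Y) = 2nb$. By induction,
\beq\label{Nonzero} \Ext^{nb}(Y^0, V^{\otimes n} \otimes Y) \neq 0 \quad \text{for} \quad n = 2, 4, 8, \dots.\eeq

On the other hand, \eqref{Shift} identifies the group in \eqref{Nonzero} with the cokernel of
\[\eta: \Ext^{nb}(Y^0, V^{\otimes n} \otimes T) \rightarrow \Ext^{(n+1)b}(Y^0, V^{\otimes (n+1)} \otimes T).\]
The kernel $K$ of $V^{\otimes n} \rightarrow H^0(n\lambda)$ has a costandard filtration, and $\|K\|_S < nb$ by \eqref{CS}. By Proposition \ref{Upper}\ref{Upper2}, we may therefore replace $V^{\otimes n}$ by $H^0(n\lambda)$ in the source, and likewise in the target. Then Proposition \ref{Upper}\ref{Upper1} and Lemma \ref{Eta}\ref{Eta2} show that the cokernel vanishes for large $n$. This contradicts \eqref{Nonzero}.
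\end{proof}

\subsection*{Admissibility}
The following lemma passes from a complex to its top term.

\begin{lemma}\label{TopTerm}
Let $S$ be admissible. Let $F$ be an exact functor from $\cD$ to the equivariant quasi-coherent derived category of $\cX$, and let $\theta: \id \rightarrow F$ be a natural transformation of exact functors. Suppose that
\beq\label{Surjective} \Hom(T', T[i]) \rightarrow \Hom(T', FT[i]) \quad \text{is surjective for } i \geq 0\eeq
whenever $T$ and $T'$ are tilting and supported on $S$. If $X$ is supported on $S$ and $\theta_X = 0$, then $\theta$ vanishes on the top term of $X$.
\end{lemma}
\begin{proof}
We may assume that $\tp X = 0$. The target of \eqref{Surjective} vanishes for $i > 0$. So the sequence
\[\Hom(X^0, FX^{-1}) \xrightarrow{Fd} \Hom(X^0, FX^0) \rightarrow \Hom(X^0, FX)\]
is exact, where $d$ is the differential. The element $\theta_{X^0}$ maps to zero. By \eqref{Surjective}, there is a map $u: X^0 \rightarrow X^{-1}$ with
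\[\theta_{X^0} = Fd \circ \theta_{X^{-1}} \circ u = \theta_{X^0} \circ d \circ u.\]
Since $d$ lies in the radical, $1 - du$ is invertible. Hence $\theta_{X^0} = 0$.
\end{proof}

\begin{theorem}\label{Admissible}
Every closed set is admissible.
\end{theorem}
\begin{proof}
List the orbits as $O_1, \dots, O_m$ with $|h_{O_i}|$ weakly increasing. The sets $S_i = O_1 \cup \dots \cup O_i$ are closed. We first prove by descending induction that they are admissible. This is clear for $S_m = \cN$ and for the empty set.

Suppose that $S_i$ is admissible, with $i > 1$, and take $\eta$ for $O_i \subset S_i$. Let $X$ be supported on $S_{i-1}$, where $\eta$ vanishes. A power of $\eta$ kills each cohomology sheaf of $X$, so $\eta^n$ vanishes on $X$ for large $n$. By Proposition \ref{Lefschetz}, the transformation $\theta = \eta^n$ satisfies \eqref{Surjective}. Hence $\eta^n$ vanishes on the top term of $X$. Since $\eta$ is nonzero on $O_i$, this term is supported on $S_{i-1}$.

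Every closed set is an initial segment of some total order refining the closure order. Any two such total orders are related by transpositions of adjacent incomparable orbits. So it remains to prove the following. If $S$ and $S^+ = S \sqcup O \sqcup O'$ are admissible, with $O$ and $O'$ incomparable, then $S \cup O$ is admissible.

Let $U \subset \cX$ be the preimage of $\cN - S$. We claim that for tilting $T$ and $T'$, the map
\beq\label{Restrict} \Hom(T', T[i]) \rightarrow \Hom(T'|_U, T|_U[i]) \quad \text{is surjective for } i \geq 0.\eeq
This is the usual argument for localizing a weight structure \cite{Bo10}. The derived category of $U$ is the quotient of $\cD$ by the objects supported on $S$. So a morphism on $U$ is represented by a map $N \rightarrow T[i]$, where $N$ is the fiber of a map $T' \rightarrow C$ with $C$ supported on $S$. The map $T' \rightarrow C$ factors through the stupid truncation $C^{\geq 0}$. Since $S$ is admissible, we may replace $C$ by $C^{\geq 0}$. The obstruction to extending $N \rightarrow T[i]$ to $T'$ then lies in $\Hom(C^{\geq 0}[-1], T[i]) = 0$. This proves \eqref{Restrict}.

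An object supported on $S^+$ splits on $U$ into two orthogonal summands, lying over $O$ and $O'$. Restricting further along $j: U' \rightarrow \cX$, where $U'$ is the preimage of $\cN - (S \cup O)$, discards the first summand. So \eqref{Restrict} shows that $\theta: \id \rightarrow j_*j^*$ satisfies \eqref{Surjective} for $S^+$. By Lemma \ref{TopTerm}, if $X$ is supported on $S \cup O$, then so is its top term.
\end{proof}

The classes $[T_w]$ form a basis of $K_0(\cC) = \bZ[W^{\aff}]$, unitriangular with respect to the $[\Delta_w]$. Let $K_S$ be the subgroup generated by the classes $[\kappa X]$ with $\supp X \subset S$.

\begin{corollary}\label{Basis}
The group $K_S$ is spanned by the $[T_w]$ with $\supp T_w \subset S$. Each $\supp T_w$ is the closure of a single orbit, and every orbit occurs.
\end{corollary}
\begin{proof}
The first claim follows from Theorem \ref{Admissible}. By d\'evissage, $K_{S \cup S'} = K_S + K_{S'}$. Since all three groups are spanned by subsets of one basis, $\supp T_w$ is irreducible. The structure sheaf of the preimage of $\overline{O}$ in $\cX$ has support $\overline{O}$, so some term of its minimal complex does too.
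\end{proof}

\section{Two-sided cells}
We now identify the supports and prove the main theorem.

\subsection*{Convolution with tilting sheaves}
Complete $\cH \otimes k$ at the trivial monodromy. Each $T_w$ lifts to an indecomposable tilting sheaf $\widehat{T}_w$, and tilting sheaves are closed under convolution; see \cite{BY13, DT25a}. By Nakayama's lemma, $\tp$ can be computed before or after specializing to $\cC$. Since $\sfZ(V)$ is central, we have in every characteristic
\beq\label{Ideal} \tp(V \otimes T_y) \leq \tp(V \otimes T_w) \quad \text{if $\widehat{T}_y$ is a summand of $\widehat{T}_x * \widehat{T}_w * \widehat{T}_{x'}$.}\eeq

Let $\pi: \Fl \rightarrow \Gr$ be the projection, and $\sfS$ the Satake functor. Then $\pi_*(X * \sfZ(V)) \simeq \pi_* X * \sfS(V)$ by \cite{Ga01}. The functor $\pi_*$ does not increase $\tp$ and commutes with duality, so it preserves tilting sheaves. If $w$ is shortest in $wW$, then $\pi_* T_w$ contains the corresponding indecomposable tilting sheaf $T_w^{\Gr}$. Hence
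\beq\label{Push} \tp(T_w^{\Gr} * \sfS(V)) \leq \tp(V \otimes T_w).\eeq

\subsection*{Characteristic zero}
\begin{proposition}\label{Zero}
In characteristic zero, $\supp T_w = \overline{O_w}$ and $\tp(V \otimes T_w) = \|V\|_{O_w}$ for all nonzero $V$.
\end{proposition}
\begin{proof}
Write $\supp T_w = \overline{O(w)}$, and put $n = \|V\|_{O(w)}$. The map $\frg \rightarrow \End(V)$ sending $\xi$ to $\xi^n$ has degree $2n$ and is nonzero on $O(w)$. So it gives a nonzero element of
\[\Ext^{2n}(T_w, \End(V) \otimes T_w) \simeq \Ext^{2n}(V \otimes T_w, V \otimes T_w).\]
The object $V \otimes T_w$ is self dual, so its $\tp$ is at least $n$. With Proposition \ref{Upper} we get
\beq\label{ZeroFormula} \tp(V \otimes T_w) = \|V\|_{O(w)}.\eeq
In particular $O(w)$ is determined by the left hand side, and we may take $k = \bC$.

The classes $[T_w]$ are the Kazhdan--Lusztig basis at $q = 1$ \cite{Yu09}. So \eqref{Ideal} and \eqref{ZeroFormula} show that $O(w)$ is constant on two-sided cells. Every orbit occurs, and cells are in bijection with orbits \cite{Lu89}. Hence $O_w \mapsto O(w)$ is a permutation of the finite set of orbits.

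It now suffices to show that $\|V\|_{O(w)} \geq \|V\|_{O_w}$ for all representations $V$ of the adjoint quotient of $\sfG$. Indeed, summing over the cells then forces equality. By \cite{LX88}, we may take $w$ in the nonextended affine Weyl group and shortest in $wW$. We use two results on the quantum group at a root of unity of large prime order, and its small subalgebra $\mathsf{u}$.
\begin{enumerate}
\item[-] Its principal block is equivalent to Iwahori constructible perverse sheaves on the neutral component of $\Gr$. Tensoring with the Frobenius pullback of $V$ corresponds to $- * \sfS(V)$ \cite{ABG04, ABBGM05}.
\item[-] For the tilting module $M$ corresponding to $T_w^{\Gr}$, the kernel of the equivariant map $\bC[\cN] = \Ext^*_{\mathsf{u}}(\bC, \bC) \rightarrow \Ext^*_{\mathsf{u}}(M, M)$ has zero set $\overline{O_w}$ \cite{Be06, AHR19}.
\end{enumerate}
Put $n = \|V\|_{O_w}$. The map $\xi \mapsto \xi^n$ gives a nonzero element of $(\End(V) \otimes \Ext^{2n}_{\mathsf{u}}(M, M))^\sfG$. This is the group of degree $2n$ self-extensions of $T_w^{\Gr} * \sfS(V)$. So this self dual object has $\tp \geq n$. Now apply \eqref{Push} and \eqref{ZeroFormula}.
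\end{proof}

\subsection*{Change of scalars}
Suppose that $k$ has positive characteristic. Let $\bO$ be a complete discrete valuation ring with residue field $k$ and fraction field $K$ of characteristic zero. Write $T_w^K$ for the tilting sheaf with coefficients in $K$.

\begin{lemma}\label{Scalars}
Let $w \in W^{\aff}$.
\begin{enumerate}[label=(\alph*)]
\item\label{Scalars1} In any characteristic, $\tp(V \otimes T_w) \geq \|V\|_{O_w}$ for $V = H^0(\mu)$ and for $V = T(\mu)$.
\item\label{Scalars2} In good characteristic, $\supp T_w \subset \overline{O_w}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both $V$ and $T_w$ lift to $\bO$, and the generic fiber of the lift of $T_w$ has $T_w^K$ as a summand. The complexes $\RHom(\Delta_y, -)$ are perfect over $\bO$. So \ref{Scalars1} follows from Proposition \ref{Zero} by semicontinuity.

For \ref{Scalars2}, enlarge $K$ so that $T^K_w$ lifts to an object of $\cD$ over $K$. Its cohomology sheaves are supported over $\overline{O_w}$. Choose equivariant coherent lattices in them, on $\cX$ over $\bO$. The set $\sfG \cdot \frg_{\geq 2}$ defined by $h_{O_w}$ is closed in $\frg$ over $\bO$, and its fibers are the two orbit closures. So the reductions of our lattices are supported over $\overline{O_w}$.

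Koszul duality commutes with base change. The specialization map on the equivariant K-theory of $\St_1$ fixes each $[\Delta_y]$, because $\Phi(\Delta_y)$ is defined over $\bZ$. Therefore $[T_w^K] \in \bZ[W^{\aff}]$ belongs to the subgroup $K_{\overline{O_w}}$ defined over $k$. By unitriangularity, $[T_w]$ occurs in $[T_w^K]$ with coefficient one. Corollary \ref{Basis} gives \ref{Scalars2}.
\end{proof}

\subsection*{The main theorem}
\begin{theorem}\label{Main}
Let $k$ be a field whose characteristic is zero or good. Let $w, x \in W^{\aff}$, let $V$ be a nonzero finite dimensional representation of $\sfG$, and put $n = \|V\|_{O_w}$.
\begin{enumerate}[label=(\alph*)]
\item\label{Main1} If $V$ has a costandard filtration, then $\Ext^i(\Delta_y, T_w * \sfZ(V) * \nabla_x) = 0$ for all $y$ and all $i > n$.
\item\label{Main2} If $V$ has a standard filtration, then $\Ext^i(T_w * \sfZ(V) * \Delta_x, \nabla_y) = 0$ for all $y$ and all $i > n$.
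\end{enumerate}
In both cases, for $x = 1$ and $i = n$ the group is nonzero for some $y$. Consequently
\begin{enumerate}[label=(\alph*)]\setcounter{enumi}{2}
\item\label{Main3} if $V$ is tilting, then the minimal tilting complex of $T_w * \sfZ(V)$ begins in degree $-n$ and ends in degree $n$.
\end{enumerate}
\end{theorem}
\begin{proof}
In characteristic zero, use Proposition \ref{Zero}. Otherwise \ref{Main1} follows from Proposition \ref{Upper} and Lemma \ref{Scalars}\ref{Scalars2}, since convolution with $\nabla_x$ does not increase $\tp$.

For sharpness, choose a maximal weight $\mu$ of $V$ with $\langle \mu, h_{O_w} \rangle = n$. There is a surjection $V \rightarrow H^0(\mu)$ whose kernel has a costandard filtration. Applying \ref{Main1} to this kernel shows that
\[\Ext^n(\Delta_y, V \otimes T_w) \rightarrow \Ext^n(\Delta_y, H^0(\mu) \otimes T_w)\]
is surjective. The target is nonzero for some $y$, by Lemma \ref{Scalars}\ref{Scalars1} and \ref{Main1}. Duality gives \ref{Main2} and \ref{Main3}.
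\end{proof}

\begin{example}
Let $V$ be the natural representation of $\GL(m)$. In every characteristic, the minimal complex of $T_w * \sfZ(V)$ runs from degree $1 - r$ to degree $r - 1$, where $r$ is the size of the largest Jordan block of $O_w$.
\end{example}

\section{Degenerate Whittaker averaging}
We return to universal monodromy. For the big tilting sheaves of Levi subgroups, the support can be found directly.

Let $P \subset G$ be a standard parabolic with Weyl group $W_P$, and let $\sfP \subset \sfG$ be the dual parabolic. Let $O_P$ be the Richardson orbit, so that $\overline{O_P} = \sfG \cdot \frp^\perp$. It is well known that $O_P$ is the orbit attached to the cell of the longest element $w_P \in W_P$.

Let $\Xi_P$ be the $!$-restriction of $\Xi$ to $P$, the big tilting sheaf of the Levi subgroup. At each monodromy it is the injective perverse sheaf supported on $P$ in which every $\nabla_z$, $z \in W_P$, occurs once. At the trivial monodromy it is $T_{w_P}$.

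\subsection*{Its coherent image}
We work over a field $k$ of good characteristic, but do not specialize the monodromy. Let $\St_P \subset \St$ be the closed subscheme on which $\sfB_1$ and $\sfB_2$ lie in a common conjugate of $\sfP$. It is a local complete intersection of the same dimension as $\St$.

The next lemma uses the tilting property in the way indicated in the last remark of \cite{Ta26}.

\begin{lemma}\label{LineBundle}
The complex $\Phi(\Xi_P)$ is a line bundle on $\St_P$.
\end{lemma}
\begin{proof}
Let $X$ have a filtration by sheaves $\nabla_z$ with $z \in W$. Let $\lambda$ and $\mu$ be strictly dominant, and let $V$ have a costandard filtration. Then
\[R\Gamma(\St/\sfG, V \otimes \Phi(X)(\lambda, \mu)) \simeq \RHom(\Xi * \sfZ(V^*) * \Delta_{-\mu}, \nabla_\lambda * X).\]
On the right, the first argument has a standard filtration by \cite{Ta26}.\footnote{There $G$ is adjoint. For our $G$ one can use the case $P = G$ of the proof of Theorem \ref{Universal}, which does not need this lemma.} The second has a costandard filtration, because lengths add. So the complex is a free $k[\sfT]$-module in degree zero.

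Let $V$ run through a costandard filtration of the regular representation. We find that $R\Gamma(\St, \Phi(X)(\lambda, \mu))$ is a flat $k[\sfT]$-module in degree zero. By ampleness, $\Phi(X)$ is a coherent sheaf with no $k[\sfT]$-torsion.

The quotient $\Xi/\Xi_P$ is filtered by the $\nabla_z$ with $z \notin W_P$. So we get an exact sequence of torsion free sheaves
\[0 \rightarrow \Phi(\Xi_P) \rightarrow \cO_{\St} \rightarrow \Phi(\Xi/\Xi_P) \rightarrow 0.\]
Over the generic point of $\sfT$, bilinearity shows that the first term lives on $\St_P$ and the last on its complement. Hence $\Phi(\Xi_P) = \mathscr{H}om(\cO_{\St_P}, \cO_{\St})$. This is a line bundle on $\St_P$, because both schemes are Gorenstein of the same dimension.
\end{proof}

\subsection*{The amplitude}
\begin{theorem}\label{Universal}
Take universal monodromy and coefficients in $\bZ[1/N]$, where $N$ is the product of the bad primes. Let $V$ be nonzero with a costandard filtration, and put $n = \|V\|_{O_P}$. Then for all $x, y \in W^{\aff}$, the perfect complex
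\[\RHom(\Delta_y, \Xi_P * \sfZ(V) * \nabla_x)\]
has Tor amplitude in $[0, n]$ over $R[1/N]$. For $x = 1$ and some $y$, it has nonzero cohomology in degree $n$. If $V$ has a standard filtration, the same holds for $\RHom(\Xi_P * \sfZ(V) * \Delta_x, \nabla_y)$.
\end{theorem}
\begin{proof}
Tor amplitude can be checked at geometric points $s \in \sfT(k)$ over closed points. There the sheaf is perverse, and convolution with $\nabla_x$ does not increase $\tp$. So it suffices to check the hypothesis of Proposition \ref{Power} for $T = \Xi_P|_s$ and $S = \overline{O_P}$. The derived fiber at $s$ is right t-exact. It is therefore enough to bound
\[M_{\mu, j} \coloneqq \Ext^j_{\St/\sfG}(F, H^0(\mu) \otimes F), \qquad F = \Phi(\Xi_P),\]
over $k$, without specializing the monodromy.

The scheme $\St$ is open and closed in the zero locus of
\[\sigma = \log(g_1g_2^{-1}): \widetilde{\sfG} \times \widetilde{\sfG} \rightarrow \frg.\]
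Let $\cY$ be the complement of the rest of this zero locus, and use the cohomology operators for $\sigma$. The local Ext groups of $F$ with itself form a coherent sheaf on $\cY \times \frg$, supported on $\St \times \frg$. Here $\omega = \langle \xi, \sigma \rangle$. Differentiating along the action of $\sfG$ on the first copy of $\widetilde{\sfG}$ shows that $g = g_1 = g_2$ centralizes $\xi$ on the support.

Let $\cY_P \subset \cY$ be the smooth subvariety on which $\sfB_1$ and $\sfB_2$ lie in a common conjugate of $\sfP$. There $\sigma$ is a regular section of the tautological bundle $\frp$, with zero locus $\St_P$. By Lemma \ref{LineBundle}, the matrix factorization attached to $F$ is locally $\bigwedge \frp^*$ on $\cY_P \times \frg$, with differential $\iota_\sigma + \xi \wedge$. For a local section $u$ of $\frp$, contraction with $u$ is a null-homotopy of $\langle \xi, u \rangle$. So $\xi \in \frp^\perp$ on the support.

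Since $\St$ is proper over $\sfG$, we conclude that $E = \Ext^*_{\St}(F, F)$ is a finitely generated module over $k[\frg \times \sfG]$, supported on $\Sigma_S$. The spectral sequence from $H^*(\sfG, A \otimes E)$ to $M$ and Lemma \ref{Controlled}, now with $\sfY = \sfG$, give the required bound.

For sharpness, specialize to $k = \bC$ and $s = 1$, and apply Proposition \ref{Zero} to $T_{w_P}$. The statement for standard filtrations follows by applying $\bD$ at each $s$.
\end{proof}

\section{Bad primes}\label{SectionBad}
The case of amplitude zero can be characterized in all characteristics. The general formula cannot be extended to all characteristics.

\subsection*{A converse to the tilting property}
\begin{corollary}
Let $k$ be any field. Then $T_w * \sfZ(V)$ is tilting for every tilting $V$ if and only if $w$ lies in the lowest two-sided cell.
\end{corollary}
\begin{proof}
If $w$ is not in the lowest cell, then $O_w \neq 0$. So Lemma \ref{Scalars}\ref{Scalars1}, or Proposition \ref{Zero} in characteristic zero, gives a tilting $V$ with $\tp(V \otimes T_w) > 0$.

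If $w$ is in the lowest cell, then $w = xw_0x'$ with lengths adding \cite{Sh87}. Hence $\widehat{T}_w$ is a summand of $\widehat{T}_x * \widehat{T}_{w_0} * \widehat{T}_{x'}$. By \eqref{Ideal} and \cite{Ta26}, the self dual object $V \otimes T_w$ has $\tp \leq 0$, so it is tilting.
\end{proof}

\subsection*{Counterexamples}
Let $G$ be simple, $s_0$ the affine simple reflection, and $\lambda$ the short dominant coroot. The orbit $O_{s_0}$ is subregular.

\begin{proposition}
Let $V = T(\lambda)$. Suppose that $G$ has type $C_n$ with $n \geq 2$ and $k$ has characteristic $2$, or that $G$ has type $G_2$ and $k$ has characteristic $3$. Then $\tp(V \otimes T_{s_0}) > \|V\|_{O_{s_0}}$.
\end{proposition}
\begin{proof}
The closure of $\Gr^\lambda$ is the union of $\Gr^\lambda$ and the base point. Let $d$ be its dimension. Its singularity is that of the minimal nilpotent orbit closure of $G$ \cite{MOV05}. Let $L$ be the link, and $\delta$ the skyscraper sheaf at the base point. Since $\sfS(V)$ is a perverse extension of the constant sheaf,
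\[\Ext^j(\delta, \sfS(V)) \simeq H^{j + d - 1}(L, k) \quad \text{for } j \geq 2.\]

The sheaf $T = T_{s_0}^{\Gr}$ is an extension of $\delta$ by the standard sheaf $\Delta$ on an affine line in $\Gr^\lambda$. The groups $\Ext^*(\Delta, \sfS(V))$ are concentrated in degree $d - 1$. So $\Ext^j(\delta, \sfS(V))$ injects into $\Ext^j(T, \sfS(V))$ for $j < d$. By adjunction and duality, the latter group is $\Ext^j(\delta, T * \sfS(V))$. With \eqref{Push} this gives
\[\tp(V \otimes T_{s_0}) \geq j \quad \text{whenever } 2 \leq j < d \text{ and } H^{j + d - 1}(L, k) \neq 0.\]

In type $C_n$ we have $d = 2n$ and $L = \mathbf{RP}^{4n-1}$, so we may take $j = 2n - 1$. The subregular orbit of $\mathfrak{so}(2n+1)$ has Jordan type $(2n-1, 1, 1)$, so $\|V\|_{O_{s_0}} = 2n - 2$.

In type $G_2$ we have $d = 6$ and $H^8(L, \bZ) = \bZ/3$ by \cite{Ju08}, so we may take $j = 3$. The subregular orbit has Jordan type $(3, 3, 1)$ in the seven dimensional representation, so $\|V\|_{O_{s_0}} = 2$.
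\end{proof}

\end{document}
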